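\documentclass{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cc}{\mathfrak{c}}

\title{Interpolated simple integral fusion rings of Lie type in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

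\begin{document}

\begin{abstract}
The search for integral fusion categories that do not come from groups starts with simple integral fusion rings that do not come from groups. Liu, Palcoux and Ren obtained such rings by evaluating the character table of $\PSL(2,q)$ at integers $q$ that are not prime powers, and they expected the same phenomenon in every Lie type. We prove it for every family of finite simple groups of Lie type other than the Suzuki and Ree families, for all sufficiently large integers $q$ not divisible by a bad prime. For $\PSL(n,q)$ and $\PSU(n,q)$ this covers all sufficiently large integers. The structure constants are integers without any size condition on $q$, and for $\PSL(3,q)$ and $\PSU(3,q)$ we treat every non prime power. When $q$ is not a prime power, these rings are not character rings of groups and have no braided categorification.
\end{abstract}

\maketitle

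\section{Introduction}

Etingof, Nikshych and Ostrik asked whether every integral fusion category is weakly group-theoretical \cite[Question 2]{ENO}. A simple category of this kind is either pointed or the representation category of a finite simple group \cite[Proposition 9.11]{ENO}. This draws attention to simple integral fusion rings that are not \emph{group-like}, i.e.\ not the character ring of a finite group. The first infinite family is due to Liu, Palcoux and Ren \cite[Theorem 4.1]{LPR}. They showed that the generic character table of $\PSL(2,q)$, read at any integer $q\ge2$, is the eigentable of an integral fusion ring $\cR_q$. This ring is simple for $q\ge 4$, and it is not group-like unless $q$ is a prime power. (The ring $\cR_6$ was excluded from complex categorification in \cite{LPRV}.) Their proof computes every fusion rule. At the end of their introduction they express the expectation that all families of Lie type interpolate.

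This paper confirms that expectation for large $q$. Let $S$ be one of the families
$$A_n,\ {}^2\!A_n,\ B_n,\ C_n,\ D_n,\ {}^2\!D_n,\ {}^3\!D_4,\ G_2,\ F_4,\ E_6,\ {}^2\!E_6,\ E_7,\ E_8$$
of finite simple groups, the rank being fixed. We prove (Theorem \ref{thm:simple}) that the character table of $S$ interpolates to a simple integral fusion ring $\cR_q(S)$ at all but finitely many of the following integers:
\begin{itemize}
\item all $q$, in types $A_n$ and ${}^2\!A_n$,
\item all odd $q$, in types $B_n$, $C_n$, $D_n$, ${}^2\!D_n$ and ${}^3\!D_4$,
\item all $q$ prime to $6$, in types $G_2$, $F_4$, $E_6$, ${}^2\!E_6$ and $E_7$,
\item all $q$ prime to $30$, in type $E_8$.
\end{itemize}
Its $\FPdim$ is the order formula of $S$ evaluated at $q$. In type $A_1$ it is the ring $\cR_q$. The size of $q$ is needed only for nonnegativity and simplicity, since the structure constants are always integers (Theorem \ref{thm:general}). In types $A_2$ and ${}^2\!A_2$ there is no exception among the non prime powers (Theorem \ref{thm:A2}). If $q$ is not a prime power then $\cR_q(S)$ is not group-like. Our proof of this, unlike that of \cite[Lemma 4.2]{LPR}, avoids the classification of finite simple groups.

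The method does not presuppose a generic character table. We choose a huge prime $p$ which is $\ell$-adically close to $q$ for the primes $\ell\nmid q$. The character table at $p$ contains a square subtable of exactly the size expected at $q$. Its entries are polynomials in $\sqrt p$, and we replace $\sqrt p$ by $\sqrt q$. Each structure constant so obtained equals $f(q)$, where $f(p)$ is a true tensor product multiplicity and $f$ lies in a finite set of polynomials independent of $q$. A separate argument gives integrality at the primes dividing $q$, where $p$ cannot approximate $q$.

Several ingredients have precedents. Positivity is transferred from prime powers to large integers in \cite[\S7.1]{LPR}, for the Schur product criterion. Groups of Lie type with $\ell$-adically close parameters are compared in \cite{BMO}, and their categories of unipotent representations in \cite{Et}. Polynomial formulas for tensor product multiplicities of general linear and unitary groups over finite fields are proved in \cite{Le,LRV,Sco}. Lemma \ref{lem:span} is the basic set argument of Geck and Hiss \cite{GH}, and Proposition \ref{prop:values} rests on Lusztig's theory of generalized Green functions. Schopieray \cite{Sch} deforms Deligne--Lusztig theory in another direction: he specializes it at real quadratic units and obtains modular data in relative rank one.

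The full expectation of \cite{LPR} is not reached. We do not compute the threshold for $q$ in general, and we treat neither multiples of a bad prime nor the Suzuki and Ree families. Our results hold for every interpolated table in the sense of Definition \ref{def:table}. In general we do not prove that this table is unique, or compare it with the group when $q$ is a prime power; see Example \ref{ex:psl2} for cases where both points are clear.

\begin{question}
Are the structure constants in Theorem \ref{thm:general} nonnegative for every $q\geq 2$ prime to $B$?
\end{question}

\section{Preliminaries}\label{sec:prelim}

\subsection{Fusion rings}
We follow the terminology of \cite[\S2]{LPR}. Let $\Omega$ be a finite set with positive weights $\cc_g$, and give $\mathbb C^\Omega$ the inner product $\langle\lambda,\lambda'\rangle=\sum_g\lambda(g)\overline{\lambda'(g)}/\cc_g$. Let $(\lambda_i)$ be an orthonormal basis which contains the constant function $1$ and is stable under complex conjugation. If the numbers
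$$N_{i,j}^k=\langle\lambda_i\lambda_j,\lambda_k\rangle$$
are nonnegative integers, then they are the structure constants of a commutative fusion ring with eigentable $(\lambda_i(g))$ \cite[Theorem 2.2]{LPR}. In any case the columns satisfy $\sum_i\lambda_i(g)\overline{\lambda_i(g')}=\delta_{g,g'}\cc_g$.

\subsection{Finite reductive groups}
A \emph{datum} $\GG$ is a root datum $(X,\Phi,X^\vee,\Phi^\vee)$, with Weyl group $W$, together with an automorphism $\phi$ of finite order preserving a base. For a prime $p$, let $G$ be the corresponding connected reductive group over $\overline{\mathbb F}_p$, with Frobenius map $F$ acting on $X$ as $p\phi$. Then $|G^F|=|\GG|(p)$, where $|\GG|(x)$ is the order polynomial. Let $G^*$ be the dual group. The set $\Irr(G^F)$ is partitioned into rational Lusztig series $\cE(G^F,t)$, with $t\in G^{*F}$ semisimple.

Let $B$ be the product of the primes which are bad for $\Phi$ or divide the order of the torsion subgroup of $X/\ZZ\Phi$ or of $X^\vee/\ZZ\Phi^\vee$. A \emph{$B$-number} is a positive integer whose prime factors divide $B$. A quantity is \emph{bounded} if it is bounded in terms of $\GG$ alone, and a \emph{fixed finite set} is one depending on $\GG$ alone. \emph{The prime $p$ is always large in terms of $\GG$.} We write $\overline\ZZ\subset\overline\QQ\subset\mathbb C$ for the algebraic integers and the algebraic numbers.

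For $s\in G^F$ semisimple, call $H=C_G^\circ(s)$ a \emph{connected centralizer}, and put
$$Z_H=\{z\in Z(H)^F : C_G^\circ(z)=H\},\qquad n_H=[N_{G^F}(H):H^F]\le|W|.$$
For a class function $\chi$ on $G^F$, let $\chi_s$ be the function $u\mapsto\chi(su)$ on the unipotent elements of $H^F$, extended by zero. We use four groups of known facts. General references for the first two are \cite{DM,GM}.

\medskip\noindent\textbf{(F1) Centralizers.}
The number of $G^F$-classes of connected centralizers, the number of unipotent classes of $H^F$, and the size of a Lusztig series are bounded. The groups $C_G(s)/H$, $A_H(u)=C_H(u)/C_H^\circ(u)$, and the torsion subgroups of $X/\ZZ\Psi$ for $\Psi\subset\Phi$, have bounded orders which are $B$-numbers. We have $|C_{H^F}(u)|=\cc_{H,u}(p)$ and $|C_{G^F}(g)|=\cc_g(p)$, for polynomials in a fixed finite set. These have the form $ax^eb(x)$, with $a$ a $B$-number and $b$ a product of cyclotomic polynomials. The centralizer in $G^*$ of a semisimple element of order prime to $B$ is a Levi subgroup.

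\medskip\noindent\textbf{(F2) Lusztig induction.}
For an $F$-stable Levi subgroup $L$, the adjoint maps $R_L^G$ and ${}^*\!R_L^G$ preserve virtual characters, and $R_L^G\cE(L^F,t)\subset\ZZ\cE(G^F,t)$. If $C_{G^*}(t)\subset L^*$, then $\pm R_L^G$ is a bijection between these two series. The value $(R_L^G\psi)(su)$ depends only on the values of $\psi$ at elements whose semisimple part is conjugate to $s$. For $s\in L^F$ semisimple,
\begin{equation}\label{eq:germ}
({}^*\!R_L^G\chi)_s={}^*\!R_{C_L^\circ(s)}^{C_G^\circ(s)}(\chi_s).
\end{equation}
The operator norm of $R_L^G$ is bounded. This follows by induction on $\dim G$ from the Mackey formula for ${}^*\!R_L^GR_L^G$ \cite{BM}, which has at most $|W|$ terms.

\medskip\noindent\textbf{(F3) Generalized Green functions} (\cite[\S24]{Lu1}, \cite{Lu2}, \cite[\S\S2--3]{DLM1}).
The unipotently supported class functions on $H^F$ have a basis $(\mathcal Y_\iota)$. It is indexed by the $F$-stable pairs $\iota$ formed by a unipotent class and an irreducible equivariant local system on it. Each $\mathcal Y_\iota$ is a root of unity times a \emph{standard} function, that is, one given on the rational classes by an irreducible character of $A_H(u)\rtimes\langle F\rangle$ on the coset $A_H(u)F$. A second basis is $(\mathcal X_\iota(\sqrt p))$, where
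$$\mathcal X_\iota(y)=y^{e_\iota}\sum_\kappa P_{\kappa,\iota}(y^2)\,\mathcal Y_\kappa .$$
Here $e_\iota\geq0$ is a bounded integer, and $(P_{\kappa,\iota})$ is a unitriangular matrix over $\ZZ[x]$. This matrix is produced by Lusztig's algorithm, so it lies in a fixed finite set.

Let $M$ be an $F$-stable Levi subgroup of $H$ with an $F$-stable cuspidal pair $\iota$. Let $\gamma$ be $p^{e_\iota/2}$ times a standard function for $\iota$, and put $Q_\gamma=R_M^H\gamma$. As $(M,\iota)$ runs over the $H^F$-classes of such data, the $Q_\gamma$ form an orthogonal basis of the same space, with
$$\langle\gamma,\gamma\rangle=\frac1{|Z^\circ(M)^F|},\qquad \langle Q_\gamma,Q_\gamma\rangle=\frac{\nu_M}{|Z^\circ(M)^F|},\qquad \nu_M=[N_{H^F}(M):M^F]\le|W|.$$
Up to a root of unity, $Q_\gamma$ is a combination of the $\mathcal X_\iota(\sqrt p)$ with coefficients in a fixed finite set. These coefficients are character values of relative Weyl groups extended by $F$. Write $Q_\gamma(y)$ for the corresponding combination of the $\mathcal X_\iota(y)$, so that $Q_\gamma=Q_\gamma(\sqrt p)$.

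\emph{The value of $Q_\gamma(y)$ at any $u$ lies in a fixed finite set of polynomials.} Indeed, the coordinate of $Q_\gamma(y)$ on a standard function is a root of unity times a polynomial from a fixed finite set. If this polynomial is nonzero, it does not vanish at $\sqrt p$. The values of $Q_\gamma$ lie in the field generated by those of $\gamma$, because two-variable Green functions are rational. So the root of unity has bounded degree over $\QQ$, hence bounded order.

\medskip\noindent\textbf{(F4) Cuspidal functions.}
There is a bounded $n$ such that $n\,|Z^\circ(M)^F|\,\gamma$ is a $\ZZ[\zeta_n]$-linear combination of characters of $M^F$, where $\zeta_n=e^{2\pi i/n}$. More precisely, $|A_M(u)|\,|Z^\circ(M)^F|\,\gamma$ is a fourth root of unity times a sum of Alvis--Curtis duals of generalized Gelfand--Graev characters, weighted by the values of the standard function. This is \cite[Theorem 2.8]{DLM2} for a block consisting of one cuspidal pair, and it goes back to \cite[\S7]{Lu3}.

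\section{Interpolated character tables}\label{sec:tables}

The proofs of Propositions \ref{prop:values}, \ref{prop:transfer}, \ref{prop:integral} and of Lemma \ref{lem:span} are given in \S\ref{sec:calc}.

\begin{proposition}\label{prop:values}
Let $\chi\in\cE(G^F,t)$ and let $H$ be a connected centralizer. There is a bounded number of characters $\theta_j\in\Irr(Z(H)^F)$, and for each unipotent $u\in H^F$ there are polynomials $P_{j,u}$ in a fixed finite subset of $\overline\QQ[y]$, such that
$$\chi(su)=\sum_j\theta_j(s)P_{j,u}(\sqrt p)\qquad\text{for all }s\in Z_H.$$
The order of $\theta_j$ divides the order of $t$ times a bounded $B$-number. For each $s\in Z_H$, the polynomial $\sum_j\theta_j(s)P_{j,u}(y)$ has coefficients in $\overline\ZZ[1/pB]$.
\end{proposition}

Fix an integer $q\ge2$ prime to $B$. Let $\pi$ be the set of prime divisors of
$$B\prod_{w\in W}\det(q-w\phi\mid X).$$
None of them divides $q$. A \emph{$\pi$-class} of $G^F$ is a conjugacy class whose semisimple part is a $\pi$-element. A \emph{$\pi$-character} is a member of a series $\cE(G^F,t)$ with $t$ a $\pi$-element. The \emph{$\pi$-table} is the part of the character table formed by the $\pi$-characters and the $\pi$-classes.

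An increasing sequence of primes \emph{approaches} $q$ if it converges to $q$ in $\ZZ_\ell$ for every prime $\ell\nmid q$. Such sequences exist by Dirichlet's theorem.

\begin{definition}[Interpolated table]\label{def:table}
An \emph{interpolated table} of $\GG$ at $q$ is a matrix $T(y)$ over $\overline\QQ[y]$ such that $T(\sqrt p)$ is the $\pi$-table of $G^F$, suitably ordered, for all $p$ in some sequence approaching $q$. Its \emph{value} is $T(\sqrt q)$.
\end{definition}

\begin{lemma}\label{lem:exist}
An interpolated table exists.
\end{lemma}
\begin{proof}
Take any sequence approaching $q$. The maximal tori of $G^F$ and $G^{*F}$ have orders $\det(p-w\phi)$. Far enough in the sequence, the $\pi$-parts of these orders are the numbers $\det(q-w\phi)$. So the size of the $\pi$-table, and the orders of the elements $s$ and $t$ involved, are bounded independently of $p$. By Proposition \ref{prop:values}, the entries are values at $\sqrt p$ of polynomials from a finite set independent of $p$. Some matrix of polynomials therefore occurs infinitely often.
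\end{proof}

\begin{example}\label{ex:psl2}
Let $q$ be odd, so that $p\equiv q \bmod 4$. In $\PSL(2,p)$ the cyclic tori of orders $(p\mp1)/2$ have $\pi$-parts of orders $(q\mp1)/2$. Restricting the class and character parameters to these subgroups, and replacing $\sqrt p$ by $\sqrt q$, gives Table 3.2 or 3.3 of \cite{LPR} up to relabelling. For $q$ even, the same operation on $\PGL(2,p)$ gives their Table 3.1. Likewise, the table of $\GL(n,p)$ is expressed through Green polynomials and characters of tori, and the operation returns the same expressions at $q$. In these cases the value is unique up to ordering, and it is the true character table when $q$ is a prime power.
\end{example}

From now on $T$ is any interpolated table, and $p$ runs over its sequence. We thin the sequence freely. \emph{Every object which depends on $p$ and ranges over a finite set independent of $p$ is assumed constant.} In particular, two such rational functions which agree at $\sqrt p$ are equal.

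Rows and columns of $T$ are named after their characters and classes, and $\chi(g;y)$ denotes an entry. By our convention $\chi(su;y)$ is the polynomial of Proposition \ref{prop:values}. Since this holds for more than one $p$,
\begin{equation}\label{eq:coeff}
\chi(g;y)\in\overline\ZZ[1/B][y].
\end{equation}
For three rows, put
$$[\chi_1,\chi_2,\chi_3]=\sum_{g}\frac{\chi_1(g;\sqrt q)\,\chi_2(g;\sqrt q)\,\chi_3(g;\sqrt q)}{\cc_g(q)},$$
where $g$ runs over the columns.

\begin{proposition}[Transfer]\label{prop:transfer}
There is a fixed finite set $\mathcal F\subset\QQ[x]$, in particular independent of $q$ and $T$, with the following property. For any three rows there is $f\in\mathcal F$ such that
$$f(p)=\langle\chi_1\chi_2\chi_3,1\rangle_{G^F}\ \text{ along the sequence},\qquad f(q)=[\chi_1,\chi_2,\chi_3].$$
\end{proposition}

\begin{proposition}[Integrality]\label{prop:integral}
The numbers $[\chi_1,\chi_2,\chi_3]$ are integers.
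\end{proposition}

\begin{lemma}\label{lem:span}
The matrix $T$ has at least as many rows as columns.
\end{lemma}

\section{Interpolated fusion rings}\label{sec:rings}

\begin{theorem}\label{thm:general}
Let $\GG$ be a datum, let $q\ge2$ be prime to $B$, and let $T$ be an interpolated table at $q$.
\begin{enumerate}
\item The rows of $T(\sqrt q)$ form an orthonormal basis for the weights $\cc_g(q)$, and all the $N_{i,j}^k$ are integers.
\item There is $q_0$, depending only on $\GG$, such that for $q\ge q_0$ the matrix $T(\sqrt q)$ is the eigentable of an integral fusion ring $\cR_q(\GG)$ of $\FPdim$ $|\GG|(q)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The weights are positive by (F1). The $\pi$-characters include the trivial character and are stable under complex conjugation. So the rows of $T(\sqrt q)$ include the constant $1$ and are stable under conjugation.

For the triple $(\chi_i,\overline\chi_j,1)$, the polynomial of Proposition \ref{prop:transfer} takes the value $\delta_{i,j}$ infinitely often, so it is that constant. Hence the rows are orthonormal, and they form a basis by Lemma \ref{lem:span}. The numbers $N_{i,j}^k=[\chi_i,\chi_j,\overline\chi_k]$ are integers by Proposition \ref{prop:integral}. This proves (1).

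A member of $\mathcal F$ which is nonnegative at infinitely many primes is nonnegative on a half-line. As $\mathcal F$ is finite, one value of $q_0$ works for all such members. So for $q\ge q_0$ we obtain a fusion ring.

By Proposition \ref{prop:transfer} and its proof, a rational function taking integer values at infinitely many $\sqrt p$ lies in $\QQ[y^2]$ (see \S\ref{sub:constants}). This applies to the degrees $\chi(1;y)$. They also lie in a fixed finite set, by Proposition \ref{prop:values} with $s=1$. After enlarging $q_0$, they are positive at $\sqrt q$, so the identity column is $\FPdim$. Its entries are rational eigenvalues of integer matrices, hence integers. The sum of their squares is $\cc_1(q)=|\GG|(q)$.
\end{proof}

Let $S$ be one of the families listed in the introduction, and let $q$ be prime to its bad primes. We attach a datum to $S$ as follows.

Outside type $A$, take $G$ simple and simply connected. Then $B$ is the product of the bad primes.

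For $\PSL(n,\cdot)$ or $\PSU(n,\cdot)$, put $\varepsilon=1$ or $-1$ respectively. Let $d$ be the largest divisor of $n$ prime to $q$, and take
$$G=\{(g,t)\in\GL_n\times\GL_1:\det g=t^d\}.$$
The Frobenius map is the standard or the unitary one on $g$, and $t\mapsto t^{\varepsilon p}$. The derived group is $\mathrm{SL}_n$ and $X/\ZZ\Phi\simeq\ZZ\oplus\ZZ/d$. So $B$ divides $d$, and is prime to $q$. Only finitely many data occur for a given $n$.

Put $Z=Z(G)^F$. In all cases the simple group $S(p)$ is normal in $G^F/Z$. The quotient is trivial outside type $A$, and in type $A$ it is cyclic of order dividing $n/d$. All prime factors of $n/d$ divide $q$, so \emph{every $\pi$-class maps into $S(p)$}.

Let $\cR_q(S)$ be the $\ZZ$-span of the rows of $T(\sqrt q)$ whose character is trivial on $Z$. It is stable under conjugation. It is also stable under products, because a polynomial $f$ vanishing along the sequence is zero. By Example \ref{ex:psl2}, $\cR_q(\PSL(2,\cdot))$ is the ring $\cR_q$ of \cite{LPR}.

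\begin{theorem}\label{thm:simple}
There is $q_0(S)$ such that, for every integer $q\geq q_0(S)$ not divisible by a bad prime, $\cR_q(S)$ is a simple integral fusion ring. Its $\FPdim$ is the order formula of $S$ evaluated at $q$. If $q$ is not a prime power, it is not group-like.
\end{theorem}
\begin{proof}
It is an integral fusion ring by Theorem \ref{thm:general}. Simplicity and the last assertion are Lemmas \ref{lem:simple} and \ref{lem:nogroup} below.

The central columns are the elements of the $\pi$-part $Z_\pi$ of $Z$, and the central character of a $\pi$-character has order a $\pi$-number. So $\sum_{z\in Z_\pi}\chi(z;y)$ equals $|Z_\pi|\chi(1;y)$ if $\chi$ is trivial on $Z$, and $0$ otherwise. Column orthogonality now gives $\FPdim\,\cR_q(S)=|\GG|(q)/|Z_\pi|$.

Since $p$ approaches $q$, the number $|Z_\pi|$ is the usual formula for the order of the centre, read at $q$. In type $A$ it is $(q-\varepsilon)\gcd(d,q-\varepsilon)=(q-\varepsilon)\gcd(n,q-\varepsilon)$, and $|\GG|(q)$ is $q-\varepsilon$ times the order formula of $\mathrm{SL}_n$ or $\mathrm{SU}_n$.
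\end{proof}

\begin{lemma}\label{lem:simple}
For $q$ large in terms of $S$, every nontrivial basis element $\chi$ of $\cR_q(S)$ and every noncentral column $g$ satisfy
\begin{equation}\label{eq:strict}
|\chi(g;\sqrt q)|<\chi(1;\sqrt q).
\end{equation}
Whenever $\cR_q(S)$ is a fusion ring satisfying \eqref{eq:strict}, it is simple.
\end{lemma}
\begin{proof}
The restriction of $\chi$ to $S(p)$ has no trivial constituent. Otherwise, by Clifford theory, $\chi$ would be linear and equal to $1$ on every $\pi$-class, contradicting orthonormality. Gluck \cite{Gl} proved that there is a constant $C$ with $|\psi(x)|\le C\psi(1)/\sqrt p$ for all $1\neq\psi\in\Irr(S(p))$ and all $1\ne x\in S(p)$. Hence $\deg\chi(g;y)<\deg\chi(1;y)$. By Proposition \ref{prop:values}, the coefficients of $\chi(g;y)$ have bounded absolute value, and $\chi(1;y)$ lies in a fixed finite set. This gives \eqref{eq:strict} for large $q$.

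Let $\cR'$ be a fusion subring containing a nontrivial basis element $\chi$. Its regular element $\rho=\sum_{\psi\in\cR'}\FPdim(\psi)\psi$, summed over its basis, satisfies $\chi\rho=\FPdim(\chi)\rho$. By \eqref{eq:strict}, $\rho$ vanishes on the noncentral columns. On the central columns, $\rho$ and every basis element $\psi$ of $\cR_q(S)$ are positive. So $\langle\rho,\psi\rangle>0$, which means that $\psi\in\cR'$.
\end{proof}

\begin{lemma}\label{lem:nogroup}
If $\cR_q(S)$ is the character ring of a finite group $\Gamma$, then $q$ is a prime power.
\end{lemma}
\begin{proof}
Let $u\neq1$ be a unipotent column. For every row $\chi$, the number $\chi(u;\sqrt p)-\chi(1;\sqrt p)$ lies in every prime ideal above $p$, because $u$ is a $p$-element. By \eqref{eq:coeff}, the constant term of $\chi(u;y)-\chi(1;y)$ has positive valuation above infinitely many primes $p$, so it is zero. Using \eqref{eq:coeff} again,
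$$\chi(u;\sqrt q)\equiv\chi(1;\sqrt q)$$
modulo every prime ideal above a prime $\ell\mid q$.

The column $u$ is a ring homomorphism on $\cR_q(S)$, so it is evaluation at some $x\in\Gamma$. We have $x\neq1$, since the Steinberg row vanishes at $u$. By \cite[Theorem 8.20]{Is}, the congruences say that $x$ is an $\ell$-element. This holds for each $\ell\mid q$, so there is only one such $\ell$.
\end{proof}

In type $A_1$ the multiplicities at $p$ are bounded. So all the polynomials $f$ are constant, and nonnegativity holds for every $q\geq2$, as in \cite{LPR}. In the next two families we can also cover the whole range, since $2,3,4,5$ are prime powers.

\begin{theorem}\label{thm:A2}
For $\PSL(3,\cdot)$ and $\PSU(3,\cdot)$, Theorem \ref{thm:simple} holds with $q_0=6$.
\end{theorem}
\begin{proof}
Nonnegativity is proved in \S\ref{sub:A2}. In the tables of \cite{St,En,SF}, read at $q\geq6$, the nontrivial rows have degree at least $q(q-1)$. The noncentral entries have absolute value at most $3(q+1)$, which is less than $q(q-1)$. So \eqref{eq:strict} holds. The rest of the proof of Theorem \ref{thm:simple} does not use the size of $q$.
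\end{proof}

\section{No braided complex categorification}

The argument of \cite[\S6]{LPR} now applies in every type.

\begin{corollary}
In Theorems \ref{thm:simple} and \ref{thm:A2}, assume that $q$ is not a prime power. Then $\cR_q(S)$ has no braided complex categorification, and any complex categorification has a simple Drinfeld center.
\end{corollary}
\begin{proof}
A simple integral braided fusion category is modular or equivalent to the representation category of a finite group \cite[Corollary 5.4]{LPR}. Lemma \ref{lem:nogroup} excludes the second case. In the first case, the square of the dimension of each simple object divides the global dimension \cite[Proposition 8.14.6]{EGNO}. But the Steinberg row has dimension $q^{|\Phi|/2}$, whereas $\FPdim\,\cR_q(S)$ is $q^{|\Phi|/2}$ times an integer prime to $q$. Finally, a non-pointed simple fusion category with no braiding has a simple center \cite[Theorem 5.1]{LPR}.
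\end{proof}

\section{Calculations}\label{sec:calc}

\subsection{Character values}

\begin{proof}[Proof of Proposition \ref{prop:values}]
We expand $\chi_s$, for $s\in Z_H$, in the orthogonal basis $(Q_\gamma)$ of (F3). Fix $(M,\gamma)$. Put $L=C_G(Z^\circ(M))$, an $F$-stable Levi subgroup of $G$. Then $L\cap H=M$, so $C_L^\circ(s)=M$ for $s\in Z_H$, and $Z^\circ(L)=Z^\circ(M)$. Write
$$K=Z(M)^F,\qquad K_0=Z^\circ(M)^F,\qquad r=[K:K_0],\qquad U=\{z\in K:C_L^\circ(z)=M\}.$$
The index $r$ is a bounded $B$-number. The set $U$ is a union of cosets of $K_0$, and it contains $Z_H$.

By (F2), $\sigma={}^*\!R_L^G\chi$ is a virtual character of bounded norm. Define a function $k$ on $K$ by
$$k(z)=\frac{|K_0|}{|M^F|}\sum_{v\in M^F\text{ unipotent}}\sigma(zv)\overline{\gamma(v)}\quad\text{for }z\in U,\qquad k(z)=0\quad\text{for }z\notin U.$$
By adjunction and \eqref{eq:germ}, the coefficient of $Q_\gamma$ in $\chi_s$ is $k(s)/\nu_M$. Write $k=\sum_{\theta\in\Irr(K)}b_\theta\,\theta$. We prove three properties of the $b_\theta$.

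\emph{Support.} If $b_\theta\ne0$, then $\theta|_{K_0}$ is the central character on $K_0$ of a constituent of $\sigma$. There are boundedly many constituents, so boundedly many such $\theta$. Each constituent lies in a series $\cE(L^F,t')$ with $t'$ conjugate to $t$. It therefore occurs in a Deligne--Lusztig character attached to a torus character of the same order as $t$, and its central character is a restriction of that torus character. Hence the order of $\theta$ divides $r$ times the order of $t$.

\emph{Denominators.} Decompose $\sigma|_{M^F}=\sum_{\eta\in\Irr(K)}\sigma_\eta$ according to the action of the central subgroup $K$. Then
$$k=1_U\cdot\sum_\eta\langle\sigma_\eta,|K_0|\gamma\rangle\,\eta .$$
The inner products lie in $\frac1n\ZZ[\zeta_n]$ by (F4). The indicator $1_U$ is a function on $K/K_0$, so its Fourier coefficients lie in $\frac1r\ZZ[\zeta_r]$. Thus $b_\theta\in\frac1{nr}\ZZ[\zeta_{nr}]$.

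\emph{Size.} Let $\Sigma=\{zv:z\in U,\ v\in M^F\text{ unipotent}\}$. An element $zv\in\Sigma$ determines $M=C_L^\circ(z)$. So the conjugates of $\Sigma$ indexed by $L^F/N_{L^F}(M)$ are disjoint. By Parseval, Cauchy--Schwarz and $\langle\gamma,\gamma\rangle=1/|K_0|$,
$$\sum_\theta|b_\theta|^2=\frac1{|K|}\sum_{z\in U}|k(z)|^2\le\frac1{r|M^F|}\sum_{x\in\Sigma}|\sigma(x)|^2\le[N_{L^F}(M):M^F]\,\langle\sigma,\sigma\rangle\le|W|\,\langle\sigma,\sigma\rangle .$$
The functions $\sigma$ and $\gamma$ have cyclotomic values and rational square norms. Their Galois conjugates therefore have the same norms, and the same bound holds for all conjugates of $b_\theta$.

A number field contains only finitely many algebraic integers whose conjugates all satisfy a given bound. So the $b_\theta$ lie in a fixed finite set. We obtain
$$\chi(su)=\sum_{(M,\gamma)}\sum_\theta\theta(s)\,\frac{b_\theta}{\nu_M}\,Q_\gamma(u).$$
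Restricting each $\theta$ to $Z(H)^F\subset K$ and using (F3), this is the required formula.

Now fix $s$. By (F3), the polynomial in the statement is the value at $u$ of $\sum_\iota a_\iota\mathcal X_\iota(y)$, where the $a_\iota$ are the coordinates of $\chi_s$ in the basis $(\mathcal X_\iota(\sqrt p))$. The values of $\chi_s$ are algebraic integers, and each $|A_H(u)|$ is a $B$-number. By character orthogonality on the cosets $A_H(u)F$, the coordinates of $\chi_s$ in the basis $(\mathcal Y_\kappa)$ lie in $\overline\ZZ[1/B]$. Since $(P_{\kappa,\iota}(p))$ is unitriangular over $\ZZ$, we get $a_\iota\in\overline\ZZ[1/pB]$. The polynomials $\mathcal X_\iota(y)$ have algebraic integer coefficients at every $u$, which proves the last assertion.
\end{proof}

\subsection{Structure constants}\label{sub:constants}

\begin{lemma}\label{lem:sum}
Let $\theta\in\Irr(Z(H)^F)$ have order a $\pi$-number. For $p$ far enough in the sequence, there is a polynomial $h$ in a fixed finite set such that
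$$\sum_{s\in Z_H}\theta(s)=h(p),\qquad \sum_{s\in Z_H,\ s\text{ a }\pi\text{-element}}\theta(s)=h(q).$$
\end{lemma}
\begin{proof}
Choose an $F$-stable maximal torus of $H$. Identify its character group with $X$, so that $F$ acts as $pv$ with $v\in W\phi$. Let $\Psi$ be the root system of $H$. For a $v$-stable set $\Psi'$ with $\Psi\subset\Psi'\subset\Phi$, let $K_{\Psi'}\subset Z(H)^F$ be the group of $F$-fixed points of the torus on which all roots of $\Psi'$ are trivial. The set of roots trivial on an $F$-fixed point is $v$-stable. So inclusion--exclusion over the $v$-orbits of $\Phi\setminus\Psi$ gives $1_{Z_H}=\sum_{\Psi'}\pm1_{K_{\Psi'}}$.

Let $P=X/\ZZ\Psi'$, with torsion subgroup $P_0$. The group $K_{\Psi'}$ is dual to $P/(pv-1)P$. As $|P_0|$ is a $B$-number, eventually $p\equiv q\bmod|P_0|$. Then $|K_{\Psi'}|=h_{\Psi'}(p)$, where
$$h_{\Psi'}(x)=|P_0/(qv-1)P_0|\cdot\det(x-v\mid P\otimes\QQ).$$
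This polynomial lies in a fixed finite set. The integer $h_{\Psi'}(q)$ is a $\pi$-number, and $p\to q$ in $\ZZ_\ell$ for $\ell\in\pi$. So the $\pi$-part of $K_{\Psi'}$ eventually has order $h_{\Psi'}(q)$.

Finally, $\theta$ is trivial on $K_{\Psi'}$ if and only if it is trivial on this $\pi$-part. Take $h=\sum\pm h_{\Psi'}$, summed over the $\Psi'$ for which this happens.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
By the Jordan decomposition, every class function $\Xi$ on $G^F$ satisfies
\begin{equation}\label{eq:int}
\langle\Xi,1\rangle_{G^F}=\sum_H\sum_u\frac1{n_H\,\cc_{H,u}(p)}\sum_{s\in Z_H}\Xi(su).
\end{equation}
Here $H$ runs over the $G^F$-classes of connected centralizers, and $u$ over the unipotent classes of $H^F$.

Take $\Xi=\chi_1\chi_2\chi_3$. By Proposition \ref{prop:values}, $\Xi(su)=\sum_j\theta_j(s)\Pi_{j,u}(\sqrt p)$ on $Z_H$. The number of terms is bounded, the polynomials $\Pi_{j,u}$ lie in a fixed finite set, and the orders of the $\theta_j$ are $\pi$-numbers. Let $h_j$ be given by Lemma \ref{lem:sum} for $(H,\theta_j)$, and put
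$$R(y)=\sum_H\sum_u\sum_j\frac{\Pi_{j,u}(y)\,h_j(y^2)}{n_H\,\cc_{H,u}(y^2)} .$$
This rational function lies in a fixed finite set, so it is constant along the thinned sequence. With $\Xi(g;y)=\prod_i\chi_i(g;y)$, the two formulas of Lemma \ref{lem:sum} give
$$R(\sqrt p)=\langle\Xi,1\rangle_{G^F},\qquad R(\sqrt q)=\sum_H\sum_u\frac1{n_H\,\cc_{H,u}(q)}\sum_{s\in Z_H,\ s\text{ a }\pi\text{-element}}\Xi(su;\sqrt q).$$

Next apply \eqref{eq:int} to the indicator of a $\pi$-class $g$. This gives
$$\frac1{\cc_g(p)}=\sum_{(H,u,s):\ su\sim g}\frac1{n_H\,\cc_{H,u}(p)}.$$
The number of terms is bounded independently of $p$. So this is an identity of rational functions, and it holds at $q$. Hence $R(\sqrt q)=[\chi_1,\chi_2,\chi_3]$.

It remains to see that a rational function $R$ over a number field, with integer values at infinitely many $\sqrt p$, lies in $\QQ[y^2]$. Write $R(y)=f(y^2)+yf_1(y^2)$. The field contains $\sqrt p$ for only finitely many $p$, so $f_1(p)=0$ and $f(p)\in\ZZ$ infinitely often. Thus $f_1=0$ and $f\in\QQ(x)$. A rational function over $\QQ$ with integer values at infinitely many integers is a polynomial.
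\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:integral}]
We show that the rational number $f(q)$ lies in $\ZZ_\ell$ for every prime $\ell$. If $\ell\nmid q$, then $f(q)$ is the $\ell$-adic limit of the integers $f(p)$.

Let $\ell\mid q$, so that $\ell\nmid B$. For a semisimple $\pi$-element $s$ with $H=C_G^\circ(s)$, put
$$R_s(y)=\sum_u\frac{\Xi(su;y)}{\cc_{H,u}(y^2)},$$
where $u$ runs over the unipotent classes of $H^F$. Group the columns by their semisimple part. As in the previous proof, the resulting identities between weights pass from $p$ to $q$. So
$$f(q)=\sum_s\frac{R_s(\sqrt q)}{[C_{G^F}(s):H^F]},$$
summed over the classes of semisimple $\pi$-elements. The indices are $B$-numbers. It thus suffices to show that $R_s(\sqrt q)$ is integral above $\ell$.

By (F1) and \eqref{eq:coeff},
$$R_s(y)=\frac{A(y)}{y^e\,b(y^2)},$$
with $A\in\overline\ZZ[1/B][y]$ and $b$ a product of cyclotomic polynomials.

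We claim that $R_s$ has no pole at $0$. We have $R_s(\sqrt p)=|H^F|^{-1}\sum_u\Xi(su)$, summed over all the $p$-elements $u$ of $H^F$. As $s$ is central in $H^F$, the function $x\mapsto\Xi(sx)$ is a $\overline\ZZ$-linear combination of characters of $H^F$. By a classical theorem of Frobenius, the sum of a character over the $p$-elements of a finite group is divisible by the order of a Sylow $p$-subgroup. So $R_s(\sqrt p)$ is integral above $p$. On the other hand, the lowest nonzero coefficient of $A$ is a unit above $p$ for large $p$, and so is $b(p)$. A pole at $0$ would therefore give $R_s(\sqrt p)$ negative valuation above $p$. This proves the claim.

Hence $y^e$ divides $A$. Since $b(q)\equiv\pm1\bmod\ell$, the number $R_s(\sqrt q)$ is integral above $\ell$.
\end{proof}

\subsection{Number of rows}

\begin{proof}[Proof of Lemma \ref{lem:span}]
We adapt \cite{GH} to a set of primes. It suffices to show that, on the $\pi$-classes, every $\chi\in\cE(G^F,t)$ agrees with a linear combination of $\pi$-characters.

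Write $t=t_\pi t'$, where $t_\pi$ is the $\pi$-part of $t$. The order of $t'$ is prime to $B$. So $L^*=C_{G^*}(t')$ is an $F$-stable Levi subgroup, and it contains $C_{G^*}(t)$. Let $L$ be dual to $L^*$. The central element $t'$ of $L^*$ defines a linear character $\lambda$ of $L^F$, of order dividing that of $t'$, with $\cE(L^F,t)=\lambda\,\cE(L^F,t_\pi)$.

By (F2), $\chi=\pm R_L^G(\lambda\psi)$ for some $\psi\in\cE(L^F,t_\pi)$. The character $\lambda$ is trivial on the elements whose semisimple part is a $\pi$-element. By (F2) again, $\chi$ agrees on the $\pi$-classes with $\pm R_L^G\psi$, which lies in $\ZZ\cE(G^F,t_\pi)$.
\end{proof}

\subsection{$\PSL(3,q)$ and $\PSU(3,q)$}\label{sub:A2}
We prove that $f(q)\geq0$ for $q\ge6$, using the tables of \cite{St,En,SF}. A superscript $\varepsilon=1$ denotes a linear group, and $\varepsilon=-1$ a unitary one.

\begin{lemma}\label{lem:pgl3}
For irreducible characters $\chi_1,\chi_2,\chi_3$ of $\PGL_3^\varepsilon(p)$, the multiplicity $\langle\chi_1\chi_2\chi_3,1\rangle$ is either $O(1)$, or $p+\beta$ with $\beta=O(1)$ and $\beta\ge-6$.
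\end{lemma}
\begin{proof}
The non-semisimple classes contribute $O(1/p)$ to the multiplicity, and the nontrivial semisimple classes contribute $O(1)$. So it is $O(1)$ unless all three degrees have order $p^3$.

The characters with degree of order $p^3$ are indexed by the semisimple classes $t$ of $\mathrm{SL}_3^\varepsilon(p)$. Call an eigenvalue $\xi$ of $t$ \emph{rational} if $\xi^{p-\varepsilon}=1$, and view it as a character of the cyclic group of order $p-\varepsilon$. Let $k(t)$ be the number of distinct rational eigenvalues. The tables give the following values.
\begin{itemize}
\item The degree is $p^3+\varepsilon(k(t)-1)p^2+O(p)$, and the group has order $p^8(1+O(p^{-2}))$.
\item At $\mathrm{diag}(1,1,z)$ with $z\neq1$, the value is $p\sum_\xi\xi(z)+O(1)$, summed over the distinct rational eigenvalues. The centralizer has order $p^4(1+O(1/p))$.
\item On the regular elements of a torus of type $w\in S_3$, the value is $\varepsilon\,\mathrm{sgn}(w)\sum\theta$. Here $\theta$ runs over the distinct orderings of the eigenvalues of $t$ which lie in the dual torus of type $w$.
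\end{itemize}
Let $t_1,t_2,t_3$ index our characters, and put $k_i=k(t_i)$. Let $a$ be the number of triples of rational eigenvalues, one from each $t_i$, with product $1$. Let $n_1,n_2,n_3$ count the triples of orderings with product $1$, for $w$ of order $1,2,3$ respectively. Adding the three contributions, the multiplicity is $p+\beta+O(1/p)$, where
$$\beta=\varepsilon(k_1+k_2+k_3-3)+a+\varepsilon\Big(\frac{n_1}6-\frac{n_2}2+\frac{n_3}3\Big).$$
The error term vanishes for large $p$, because $6\beta$ is an integer.

In a triple of orderings with product $1$, the first two determine the third. Each $t_i$ has at most $2$ orderings in the torus of a transposition, and at most $3$ in the torus of a $3$-cycle. So $n_2\le4$ and $n_3\le9$. Fixing the first coordinates of the three orderings shows that $n_1\le4a$.

If $\varepsilon=1$, then $\beta\ge-3-n_2/2\ge-5$. If $\varepsilon=-1$, then $\beta\ge3-(k_1+k_2+k_3)-n_3/3$. This is at least $-6$ when $n_3=0$. When $n_3>0$ we have $k_i\le1$ for all $i$, and it is at least $-3$.
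\end{proof}

If $\gcd(3,q-\varepsilon)=1$, then $G^F/Z=\PGL_3^\varepsilon(p)$. By Lemma \ref{lem:pgl3}, $f$ is a nonnegative constant or $x+\beta$ with $\beta\geq-6$. So $f(q)\ge0$.

Suppose now that $q\equiv\varepsilon\bmod3$. Then $G^F/Z=S(p)$ has index $3$ in $\PGL_3^\varepsilon(p)$. The irreducible characters of the larger group restrict irreducibly, except for one, whose restriction is $\psi=\psi_1+\psi_2+\psi_3$. There are three regular unipotent classes $u_1,u_2,u_3$ in $S(p)$, each with centralizer of order $p^2$. We have
$$\psi_i(u_l)=\tfrac13\varepsilon+p\,(\delta_{i,l}-\tfrac13),$$
and $\psi_i=\psi/3$ on the other classes. Every other irreducible character $\chi$ takes the same value $\chi(u)\in\{0,\pm1\}$ on $u_1,u_2,u_3$.

Given a triple, replace each $\psi_i$ in it by $\psi$. The multiplicity for the new triple is a sum of three multiplicities of $\PGL_3^\varepsilon(p)$. By Lemma \ref{lem:pgl3}, after thinning it equals $\mu(p)$ for a polynomial $\mu$ with $\mu(q)\geq0$. There are three cases.
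\begin{itemize}
\item If at most one $\psi_i$ occurs, then $f=\mu$ or $f=\mu/3$.
\item For $(\psi_i,\psi_j,\chi)$, we get $f=\mu/9+\chi(u)(\delta_{i,j}-\frac13)$. So $f(q)\geq-\frac23$, and $f(q)\ge0$ because it is an integer.
\item For $(\psi_i,\psi_j,\psi_k)$, we get
$$f=\frac\mu{27}+\frac\varepsilon3(\delta_{i,j}+\delta_{i,k}+\delta_{j,k}-1)+\kappa x,\qquad\kappa=\sum_l(\delta_{i,l}-\tfrac13)(\delta_{j,l}-\tfrac13)(\delta_{k,l}-\tfrac13).$$
Here $\kappa\in\{\frac29,-\frac19\}$, and $\mu$ has leading term $3x$. If $\kappa=-\frac19$, then $f$ is constant, hence nonnegative. Otherwise $f(q)\geq\frac{2q}9-\frac23>0$.
\end{itemize}
This completes the proof of Theorem \ref{thm:A2}.

\end{document}
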